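\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{algor}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\tv}{d_{\rm TV}}
\newcommand{\tpi}{\tilde\pi}

\begin{document}
\title{\textbf{A recentered Gibbs sampler for hierarchical inverse problems: spectral gaps uniform in dimension and noise}}
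\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract} In Bayesian inversion with a Gaussian prior, the amplitude of the prior covariance is often unknown and is sampled together with the field. The centered Gibbs sampler for this task slows down as the discretization is refined, and the non-centered sampler slows down as the noise decreases. Integrating out the field requires determinants and a linear forward map. Agapiou, Bardsley, Papaspiliopoulos and Stuart asked for an algorithm which is effective when the dimension is large and the noise is small. We show that it suffices to rescale the field about its Tikhonov estimate, instead of about the origin. The resulting sampler has the exact posterior as its invariant law and uses no determinants, factorizations or spectral decompositions. For data generated by the model, its spectral gap is bounded below with high probability by one constant, valid for every linear forward map, prior covariance, dimension and noise level. With exact conditional updates the gap tends to $1/2$ as the data become informative. We also prove uniform gaps for a fixed true field and, under smooth priors and a cut-off of the hyper-prior, for a class of nonlinear problems which includes Darcy flow. Finally, we show that no combination of centering, non-centering, partial non-centering and interweaving is robust in both limits.

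\section{Introduction}\label{sec:int}
Let $G$ be a possibly nonlinear map from a space of functions to a separable Hilbert space $\Y$. Suppose that $G(u)$ is observed with additive Gaussian white noise of precision $\lambda$; any other noise covariance can be absorbed into $G$. The unknown $u$ is given the hierarchical prior
\begin{equation}\label{eq:prior}
u|\delta\sim\Nor(0,\delta^{-1}\C_0),\qquad \delta\sim{\rm Gamma}(\alpha_0,\beta_0),
\end{equation}
with shape $\alpha_0>0$ and rate $\beta_0>0$. After discretizing $u$ in $\R^N$, one explores the posterior by updating $u$ and $\delta$ in turn. We ask whether this can be done so that the number of iterations per effectively independent sample stays bounded as $N$ and $\lambda$ both grow. If so, learning $\delta$ costs only a constant factor more than knowing it.

The question was raised by Agapiou, Bardsley, Papaspiliopoulos and Stuart \cite{ABPS14}. They proved that the \emph{centered algorithm} (CA), which updates $\delta$ given $u$, moves $\delta$ by steps of order $N^{-1/2}$. They observed numerically that the \emph{non-centered algorithm} (NCA), which updates $\delta$ given $\delta^{1/2}u$, is insensitive to $N$ but deteriorates as $\lambda\to\infty$. Interweaving \cite{YM11} and partial non-centering \cite{PRS03} did not help significantly. Their benchmark, the \emph{marginal algorithm} (MA), needs a determinant at each step and is unavailable for nonlinear $G$. They left the joint limit as an open problem \cite[section 6]{ABPS14}.

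Much of the later work makes marginalization cheaper. This has been done by precomputing determinant ratios \cite{FN16}, by low-rank approximation \cite{SBBA19,RS26}, and by pseudo-marginal methods built on randomized optimization \cite{BC21}. An auxiliary Gaussian vector removes the determinant in \cite{ESGM17}, and non-centering is developed for general priors in \cite{CDPS18}. On the theoretical side, \cite{AZ24} bounds mixing times for hierarchical models with many exchangeable groups. In \cite{WJLL26} a gap independent of $N$ is obtained for a sampler which is supplied with the likelihood-informed subspace and a quadratic model on it, when this structure is exact. The dimension of that subspace grows without bound as $\lambda\to\infty$ in the problems considered here. We know of no earlier spectral gap bound for this hierarchical model which is uniform in both $N$ and $\lambda$.

We study the parametrization
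\[
u=m_\delta+\delta^{-1/2}w,
\]
where $m_\delta$ is the Tikhonov estimate with regularization parameter $\delta$. We call the associated sampler the \emph{recentered algorithm} (RA). Our results are as follows.
\begin{enumerate}
\item[i)] For linear problems, the spectral gap of RA is bounded below uniformly in $N$ and $\lambda$, with high probability. For data generated by the model the bound is also uniform over all forward maps and prior covariances, and the gap of the Gibbs version tends to $1/2$ as the data become informative (Theorem \ref{thm:lin}).
\item[ii)] A uniform gap also holds for nonlinear problems satisfying a cone condition, provided the prior is smooth enough and $\delta$ is restricted to a growing interval (Theorem \ref{thm:nonlin}).
\item[iii)] Every sampler which rescales $u$ about the origin fails in the joint limit (Theorem \ref{thm:rad}).
\end{enumerate}

The idea of letting a parametrization depend on the data is not new. In \cite{CRS06} and \cite[section 5.1]{PRS07} the field is standardized by its approximate conditional mean and covariance, and \cite{MA10} does the same with surrogate data. These schemes need a matrix square root and its determinant. Closest to ours is the work of Tan \cite{Tan17}, who subtracts a data-dependent vector and rescales by a scalar, in order to optimize the rate of the EM algorithm in an autoregressive model. For linear $G$, the Metropolis version of RA also turns out to have the same $\delta$-chain as the exchange algorithm of \cite{MGM06} applied to the marginal likelihood. Geometric ergodicity of the exchange algorithm for a fixed target is studied in \cite{Wang22}. Our contribution is to show that subtracting the Tikhonov estimate and rescaling by a scalar is enough in both limits, and to prove the uniform bounds.

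\subsection{The linear case - modelling and notation}\label{sec:linear}
We work at a finite discretization level $N$, with the whitened unknown $x=\C_0^{-1/2}u\in\R^N$. After multiplying the data by $\sqrt\lambda$, the model is
\begin{equation}\label{eq:model}
y=F(x)+\xi,\qquad x|\delta\sim\Pi_\delta:=\Nor(0,\delta^{-1}I),\qquad F(x)=\sqrt\lambda\,G(\C_0^{1/2}x),
\end{equation}
where $\xi$ is standard white noise on $\Y$. Up to a constant, the negative log-likelihood is $\Phi(x)=\frac12\|F(x)\|^2-\langle y,F(x)\rangle$. Throughout, $\theta=\log\delta$.

In the linear case $F$ is a linear map $J$. Let $h_1\ge\dots\ge h_N\ge0$ be the eigenvalues of $H=J^*J$, and put
\[
p_j(\theta)=\frac{h_j}{h_j+\delta},\qquad D(\theta)=\sum_jp_j(\theta)^2 .
\]
The quantity $D$ counts the directions in which the data dominate the prior. Denoting derivatives in $\theta$ by primes, we have
\begin{equation}\label{eq:D}
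p_j'=-p_j(1-p_j),\qquad 0\le-D'=2\sum_jp_j^2(1-p_j)\le2D .
\end{equation}
Let $P_\theta$ be the law of $y$ given $\theta$. For $h_j>0$, let $y_j$ be the coordinate of $y$ along the $j$th left singular vector of $J$. Under $P_\theta$ the $y_j$ are independent $\Nor(0,(1-p_j)^{-1})$ variables, and the rest of $y$ is independent noise. The Fisher information of $P_\theta$ is $D(\theta)/2$. The eigenvalues are used only in the analysis.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the norm of $\Y$ and for operator norms, and $\tv\in[0,1]$ for total variation distance. Posterior densities are denoted by $\pi$, with the dependence on $y$ suppressed. Positive constants $c,C$ may change from line to line, and $\asymp$ denotes two-sided bounds by such constants. For a Markov chain $\theta^{(k)}$ started from its invariant law $\pi$, we set
\[
\Dir(f)=\tfrac12\E\big[(f(\theta^{(1)})-f(\theta^{(0)}))^2\big],\qquad
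\gap=\inf\big\{\Dir(f):\Var_\pi f=1\big\}.
\]
For a reversible chain this is the distance from $1$ to the spectrum on mean-zero functions.

\subsection{Paper structure}
Section \ref{sec:alg} describes the algorithms, and section \ref{sec:th} contains the assumptions and the theorems. The assumptions are checked for linear and nonlinear examples in section \ref{sec:ex}. Section \ref{sec:con} discusses what remains open. The proofs are in the Appendix, section \ref{sec:ap}.

\section{Sampling algorithms}\label{sec:alg}
\subsection{Radial algorithms and the Marginal Algorithm (MA)}
We call an algorithm \emph{radial} if each iteration first draws $x$ from $\pi(x|\theta)$, and then applies to $(x,\theta)$ a Markov kernel which preserves the posterior and leaves $x/|x|$ unchanged. The kernel may depend on the data in any way. CA and NCA are radial. So are the partially non-centered algorithms, which update $\delta$ given $\delta^{b/2}x$ for a scalar $b$, and so is any mixture or interweaving of these updates.

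MA applies the Metropolis--Hastings algorithm to the marginal density $\pi(\theta)$. In the linear case this density involves $\det(H+\delta I)$. In the nonlinear case it involves an $N$-dimensional integral.

\subsection{Recentered Algorithm (RA)}
Let $m_\theta$ be a minimizer of the Tikhonov functional
\[
T_\theta(x)=\Phi(x)+\tfrac12e^\theta|x|^2,
\]
chosen measurably in $\theta$, and write $x=m_\theta+e^{-\theta/2}w$. The Jacobian of this substitution cancels the normalizing constant of $\Pi_\delta$, so
\begin{equation}\label{eq:joint}
\pi(\theta,w)\propto\exp\big\{\alpha_0\theta-\beta_0e^\theta-T_\theta(m_\theta+e^{-\theta/2}w)\big\}.
\end{equation}
We denote the law of $w$ given $\theta$ and $y$ by $Q_\theta$.

\begin{framed}
\begin{algor}\label{alg:RA}{\ }
\begin{enumerate}
\item[0.] Choose $\theta^{(0)}$. For $k=0,\dots,k_{max}-1$ repeat steps 1 and 2.
\item[1.] Draw $x^{(k)}\sim\pi(x|\theta^{(k)})$ and put $w=e^{\theta^{(k)}/2}(x^{(k)}-m_{\theta^{(k)}})$.
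\item[2.] Obtain $\theta^{(k+1)}$ in one of two ways.

\emph{Gibbs version:} draw it from the one-dimensional density $\pi(\theta|w)$ given by \eqref{eq:joint}.

\emph{Metropolis version:} make one Metropolis--Hastings step for $\pi(\theta|w)$, with proposal $\Nor(\theta^{(k)},\sigma(\theta^{(k)})^2)$.
\end{enumerate}
\end{algor}
\end{framed}

In both versions $\theta^{(k)}$ is a reversible Markov chain with invariant density $\pi(\theta)$. Formula \eqref{eq:joint} holds for any measurable curve $\theta\mapsto m_\theta$, so a deterministic but inexact minimization introduces no bias. For the Metropolis version we assume throughout that, for some $\kappa\ge1$,
\begin{equation}\label{eq:tune}
\kappa^{-1}\le\sigma(\theta)\sqrt{1+D(\theta)}\le\kappa\quad\text{for all }\theta .
\end{equation}

\subsection{Contrasting the methods}\label{sec:contr}
Step 1 uses the same conditional draw as CA and NCA. The Metropolis version adds one Tikhonov minimization per iteration, which in the linear case is one solve with $H+\delta I$.

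In the linear case the tuning \eqref{eq:tune} is also cheap. By \eqref{eq:D} it suffices to know $1+D$ within a constant factor at integer values of $\theta$. For $\zeta\sim\Nor(0,I)$, the variable $|H(H+\delta I)^{-1}\zeta|^2$ has mean $D$ and variance at most $2D$. Each such value can therefore be estimated with a number of solves independent of $N$ and $\lambda$.

The following heuristic explains the results. Typically the posterior of $\theta$ has width about $D^{-1/2}$. Changing $\theta$ by $t$ in NCA rescales the whole signal $Jx$, whose norm is of order $\sqrt\lambda$, so the likelihood permits only $|t|\lesssim\lambda^{-1/2}$. RA rescales only the fluctuation $J(x-m_\theta)$, whose coordinates have variances $p_j\le1$. Lemma \ref{lem:key} below shows that $w$ then carries exactly as much Fisher information about $\theta$ as $y$ does. Thus half of the information is missing, and Gaussian approximation \cite{SR99} suggests a convergence rate of $1/2$.

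\section{Theory}\label{sec:th}
\subsection{Assumptions}
We say that the data are \emph{generated by the model} if $(x,\delta)$ is drawn from the prior and $y$ from \eqref{eq:model}. For linear problems with such data we need no assumptions. For a fixed true field we use the following, where $\R^N$ is identified with the first $N$ coordinates of $\ell^2$.

\begin{assumptions}\label{ass:lin}{\ }
\begin{enumerate}
\item[i)] $H=\lambda H_N$, where $H_N$ does not depend on $\lambda$, $\sup_N\tr H_N<\infty$, and $H_N$ converges strongly to an injective operator $H_\infty$ on $\ell^2$;
\item[ii)] $y=Jx_N^\dagger+\xi$, where $x_N^\dagger\in\R^N$ converges to some $x^\dagger$ in $\ell^2$.
\end{enumerate}
\end{assumptions}
The trace bound is Assumption 3.2(ii) of \cite{ABPS14}. The condition $x^\dagger\in\ell^2$ says that the truth lies in the Cameron--Martin space of the prior.

We discretize nonlinear problems by spectral truncation. Let $e_j$ be the eigenfunctions of $\C_0$, and put $\phi_j=\C_0^{1/2}e_j$ and $u(x)=\sum_jx_j\phi_j$. Fix $x^\dagger\in\ell^2$ with truncations $x_N^\dagger$, and write $u^\dagger=u(x^\dagger)$ and $u_N^\dagger=u(x_N^\dagger)$. The data are $y=F(x_N^\dagger)+\xi$, where $F(x)=\sqrt\lambda\,G(u(x))$. The function $D$ in \eqref{eq:tune} is then the one associated with the derivative $J=F'(x_N^\dagger)$.

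\begin{assumptions}\label{ass:non}
There are a Banach space $\B$ and constants $C$, $r>2$, $\nu\ge0$ and $\gamma\in(0,1]$ such that:
\begin{enumerate}
\item[i)] $\|\phi_j\|_\B\le Cj^{-r}$ for all $j$;
\item[ii)] $G:\B\to\Y$ is continuously differentiable, $\|G'(u)\|\le C(1+\|u\|_\B)^\nu$, and the map $x\mapsto G'(u^\dagger)u(x)$ is injective on $\ell^2$;
\item[iii)] for all $u\in\B$ and all $N$,
\[
\|G(u)-G(u_N^\dagger)-G'(u_N^\dagger)(u-u_N^\dagger)\|\le C(1+\|u\|_\B)^\nu\,\|G(u)-G(u_N^\dagger)\|^{1+\gamma}.
\]
\end{enumerate}
\end{assumptions}
Condition (iii) is a variant of the tangential cone condition of regularization theory \cite{HNS95}. It follows from a quadratic Taylor remainder and H\"older stability with exponent above $1/2$. No lower bound on the singular values of $G'$ is assumed.

\subsection{Main Results}
The analysis starts from an exact relation between the conditional laws $Q_\theta$ and the data laws $P_\theta$. For a given proposal density, let $\acc_{\rm MA}(\theta,\theta')$ be the acceptance probability of MA. Let $\acc_{\rm RA}(\theta,\theta')$ be that of RA, averaged over $w\sim Q_\theta$.

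\begin{lemma}\label{lem:key}
For every linear problem, every $y$ and every proposal density, the family $Q_\theta$ has Fisher information $D(\theta)/2$, and
\begin{gather}
\tv(Q_\theta,Q_{\theta'})=\tv(P_\theta,P_{\theta'})\le8^{-1/2}\Big|\int_\theta^{\theta'}\sqrt D\,\Big|,\label{eq:tv}\\
\big(1-\tv(Q_\theta,Q_{\theta'})\big)\acc_{\rm MA}(\theta,\theta')\le\acc_{\rm RA}(\theta,\theta')\le\acc_{\rm MA}(\theta,\theta').\label{eq:acc}
\end{gather}
The inequalities \eqref{eq:acc} also hold for nonlinear problems.
\end{lemma}

Thus RA loses only a constant factor against MA on moves between values which the data cannot reliably distinguish. Our main theorem turns this into an absolute bound.

\begin{theorem}\label{thm:lin}
Consider Algorithm \ref{alg:RA} for a linear problem, and let $\eta\in(0,1)$.
\begin{enumerate}
\item[i)] There is $c=c(\eta,\alpha_0,\beta_0,\kappa)>0$ with the following property. For every $N$ and every $J$, if the data are generated by the model, then with probability at least $1-\eta$ both versions satisfy $\gap\ge c$.
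\item[ii)] Under Assumptions \ref{ass:lin} there is $c>0$ such that, for every $N\ge1$ and $\lambda>0$, with probability at least $1-\eta$ both versions satisfy $\gap\ge c$.
\item[iii)] Along any sequence of linear problems with $D(0)\to\infty$ and data generated by the model, the gap of the Gibbs version converges to $1/2$ in probability.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:nonlin}
There is $r_0=r_0(\nu,\gamma)$ such that the following holds under Assumptions \ref{ass:non} with $r\ge r_0$. Fix $\delta_0>0$ and $\eta\in(0,1)$. Then there are $c,n_0>0$ such that, for all $N,\lambda\ge n_0$, with probability at least $1-\eta$:
\begin{enumerate}
\item[i)] for the hyper-prior restricted to $\delta\in[\delta_0,\lambda^{\gamma/4}]$, both versions of Algorithm \ref{alg:RA} satisfy $\gap\ge c$;
\item[ii)] for the hyper-prior restricted only to $\delta\ge\delta_0$, the posterior probability of $\delta>\lambda^{\gamma/4}$ is at most $\exp(-\beta_0\lambda^{\gamma/4}/2)$.
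\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rad}
Let $\eta\in(0,1)$, and consider a linear problem with $h_3>0$ and data generated by the model. With probability at least $1-\eta$, the $\theta$-chain of every radial algorithm satisfies
\[
\gap\le C(\eta,\alpha_0,\beta_0)\,\big(1+D(0)\big)\Big(\frac1N+\frac1{h_3}\Big).
\]
\end{theorem}

\begin{remark}\label{rem}{\ }
\begin{enumerate}
\item[i)] The gap controls averages of the field as well as of $\delta$. If $\mathsf P$ is the transition operator of the $\theta$-chain of RA, the sums $\sum_{k<n}\mathsf P^k$ have norm at most $2/\gap$ on mean-zero functions. Summing covariances gives, in stationarity and for every square integrable $\varphi$,
\[
\Var\Big[\frac1{k_{max}}\sum_{k<k_{max}}\varphi(x^{(k)},\theta^{(k)})\Big]\le\Big(1+\frac4{\gap}\Big)\frac{\Var_\pi\varphi}{k_{max}} .
\]
So the Monte Carlo constant called $C(N)$ in \cite{ABPS14} is bounded in both $N$ and $\lambda$. In the limit of Theorem \ref{thm:lin}(iii), the integrated autocorrelation time of every function of $\delta$ is at most $3$.
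\item[ii)] Theorem \ref{thm:nonlin} also covers data generated by the untruncated field $u^\dagger$, once $\sqrt\lambda N^{1/2-r}$ is small. Indeed, the two laws of the data differ by at most $C\sqrt\lambda N^{1/2-r}$ in total variation.
\end{enumerate}
\end{remark}

\section{Examples satisfying our assumptions}\label{sec:ex}
\subsection{Linear inverse problems}
Theorem \ref{thm:lin}(i) applies to every discretization of every linear problem, including finite differences and subsampled data. Assumptions \ref{ass:lin} hold for spectral truncation whenever $G=K$ is injective, $K\C_0^{1/2}$ is Hilbert--Schmidt, and the truth is in the Cameron--Martin space. The problem may be mildly or severely ill-posed, and $K^*K$ need not commute with $\C_0$.

In the white noise example of \cite[section 5.1]{ABPS14} we have $h_j=\lambda j^{-3}$ and $x_j^\dagger=j^{-3/4}\sin(10j)$. This is the example in which NCA was seen to fail for small noise, and it is covered by Theorem \ref{thm:lin}(ii). For the same operators and $N\ge\lambda\ge3$ we have $D(0)\asymp\lambda^{1/3}$. With data generated by the model, every radial algorithm then has gap $O(\lambda^{-2/3})$ in probability, while the gap of the Gibbs version of RA tends to $1/2$.

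\subsection{Darcy flow}
Let $\mathcal O\subset\R^d$ be a bounded smooth domain, and let $f$ be smooth and positive on $\overline{\mathcal O}$. Define $G(u)=v\in\Y=L^2(\mathcal O)$ by
\[
-\nabla\cdot(\mathsf a\nabla v)=f\ \text{ in }\mathcal O,\qquad v=0\ \text{ on }\partial\mathcal O,\qquad \mathsf a=1+u+\sqrt{1+u^2}.
\]
Put $n=d+4$ and $\B=C^n(\overline{\mathcal O})$, and let $\C_0=(-\Delta)^{-\alpha}$ with Dirichlet conditions. Weyl's law and Sobolev embedding give Assumption \ref{ass:non}(i) with $r=(\alpha-n-d)/d$.

The map $u\mapsto\mathsf a$ takes values above $1$, its derivatives are bounded, and its first derivative is at least $\frac12(1+u^2)^{-1}$. By the energy estimate, $G:L^\infty\to L^2$ has bounded first and second derivatives. This gives the derivative bound in (ii), and it bounds the Taylor remainder at $u_0$ by $C\|u-u_0\|_\infty^2$.

For stability we use a test function from \cite{BCDPW17}. Let $u_0$ be $u^\dagger$ or one of the $u_N^\dagger$, with coefficient $\mathsf a_0$ and solution $v_0$. Put $z=\mathsf a/\mathsf a_0-1$, so that $\nabla\cdot(z\mathsf a_0\nabla v_0)=\nabla\cdot(\mathsf a\nabla(v_0-v))$. Multiplying by $-zv_0$ and integrating by parts gives
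\[
\frac12\int z^2\big(\mathsf a_0|\nabla v_0|^2+fv_0\big)=\int zv_0\,\nabla\cdot\big(\mathsf a\nabla(v-v_0)\big).
\]
The weight on the left is positive on $\overline{\mathcal O}$, by the maximum principle and Hopf's lemma. It is bounded below uniformly in $u_0$, since $u_0$ ranges over a compact subset of $\B$. Hence $\|z\|_{L^2}\le C\|\mathsf a\|_{C^1}\|v-v_0\|_{H^2}$.

Write $\lesssim$ for inequality up to a polynomial in $\|u\|_\B$. Elliptic regularity gives $\|v\|_{H^n}\lesssim1$, so by interpolation
\[
\|u-u_0\|_\infty\lesssim\|u-u_0\|_{L^2}^{1-\frac d{2n}}\lesssim\|v-v_0\|_{L^2}^{(1-\frac2n)(1-\frac d{2n})}=\|v-v_0\|_{L^2}^{\frac12+\frac d{n^2}}.
\]
This proves (iii) with $\gamma=2d/n^2$ and some $\nu$ depending only on $d$. If $G'(u^\dagger)h=0$, the same bound for $u=u^\dagger+th$ gives $t\|h\|_\infty=O(t^{1+\gamma})$ as $t\downarrow0$, so $h=0$. Theorem \ref{thm:nonlin} therefore applies for all sufficiently large $\alpha$, in every dimension $d$.

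\section{Conclusions}\label{sec:con}
Rescaling about the Tikhonov estimate removes the dependence of the $\delta$-chain on both the discretization level and the noise level. In the linear conjugate setting this answers the question of \cite{ABPS14}, at the price of one extra linear solve per iteration. Theorem \ref{thm:rad} shows that the remedies tried there cannot be robust in the joint limit.

The nonlinear result is less complete. Its proof compares the conditional posteriors with Gaussian ones, and this requires a smoothness $r_0$ which is large and which we have not optimized. The lower bound $\delta\ge\delta_0$ is a modelling assumption. The theorem counts conditional draws and Tikhonov minimizations, and does not bound the work needed to perform them. It would be interesting to treat rough priors, for which a Gaussian approximation may fail, and hyper-parameters which change the eigenfunctions of $\C_0$.

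\section{Appendix}\label{sec:ap}
\subsection{Proof of Lemma \ref{lem:key}}
In the linear case $x|y,\theta\sim\Nor(m_\theta,(H+\delta I)^{-1})$. In an eigenbasis of $H$, the $w_j$ are therefore independent $\Nor(0,1-p_j)$ variables under $Q_\theta$. Since $(\log(1-p_j))'=p_j$, the Fisher information is $D/2$. Let $q_\theta$ be the density of $Q_\theta$. By the Cauchy--Schwarz inequality $\int|\partial_\theta q_\theta|\le\sqrt{D/2}$, and integrating in $\theta$ gives the bound in \eqref{eq:tv}.

Coordinates with $h_j=0$ play no role. On the others, the map
\[
w_j\mapsto w_j\big\{(1-p_j(\theta))(1-p_j(\theta'))\big\}^{-1/2}
\]
sends $Q_\theta$ to the law of $(y_j)$ under $P_{\theta'}$, and sends $Q_{\theta'}$ to its law under $P_\theta$. This proves the equality in \eqref{eq:tv}.

Now let $F$ be arbitrary, and let $\rho$ be the Metropolis--Hastings ratio of MA. Since $\pi(\theta,w)=\pi(\theta)q_\theta(w)$, we have
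\[
\acc_{\rm RA}(\theta,\theta')=\int\min\{q_\theta,\rho\,q_{\theta'}\}\,dw .
\]
This lies between $\min\{1,\rho\}\int\min\{q_\theta,q_{\theta'}\}$ and $\min\{1,\rho\}$, which is \eqref{eq:acc}. In the linear case the map above turns the integral into $\int\min\{dP_{\theta'},\rho\,dP_\theta\}$, the acceptance probability of the exchange algorithm. \qed

\subsection{Proof of Theorem \ref{thm:lin}(i) and (ii)}\label{sec:pf1}
For a base point $\theta_*$, define
\[
t=\theta-\theta_*,\qquad R=1+D(\theta_*),\qquad s=\int_{\theta_*}^\theta\sqrt{1+D}.
\]
The map $\theta\mapsto s$ is a bijection of $\R$. We write $\tpi$ for the posterior density of $s$, and $Q_s$ for $Q_\theta$. A density $\tpi$ on an interval containing $[-1,1]$ is called \emph{$(a,A)$-regular} if
\begin{equation}\label{eq:reg}
\begin{aligned}
\tpi(s)&\le Ae^{-a|s-s'|}\tpi(s')&&\text{whenever $s'$ lies between $0$ and $s$},\\
\tpi(0)&\le A\tpi(s)&&\text{whenever }|s|\le1 .
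\end{aligned}
\end{equation}
We consider two cases.
\begin{enumerate}
\item[A)] $y\sim P_{\theta_*}$, where $|\theta_*|\le M$. Constants may depend only on $M,\alpha_0,\beta_0$.
\item[B)] Assumptions \ref{ass:lin} hold. Constants may not depend on $N$ or $\lambda$. Let $z_j$ be the coordinates of $x_N^\dagger$ in the eigenbasis of $H$, and put
\[
U=2\alpha_0+D,\qquad V=\delta\Big(2\beta_0+\sum_jp_j^2z_j^2\Big).
\]
We take for $\theta_*$ any solution of $U=V$, which exists by continuity.
\end{enumerate}

\begin{lemma}\label{lem:reg}
In both cases there are constants $a,C>0$ and a random variable $A\ge1$ with $\E\log A\le C$, such that $\tpi$ is $(a,A)$-regular.
\end{lemma}

This lemma implies the two statements. For (i), choose $M$ so that the generating value of $\theta$ lies in $[-M,M]$ with probability at least $1-\eta/2$, and condition on that value. In both cases Markov's inequality bounds $A$ by a constant, outside an event of probability $\eta/2$. By \eqref{eq:tv} we have $\tv(Q_s,Q_{s'})\le2^{-1/2}<3/4$ for $|s-s'|\le2$. The bound on the gap now follows from Lemma \ref{lem:gap} below.

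\begin{proof}[Proof of Lemma \ref{lem:reg}]
By subsection \ref{sec:linear},
\[
g(\theta):=2(\log\pi)'(\theta)=2\alpha_0-2\beta_0\delta+\sum_jp_j-\sum_jy_j^2p_j(1-p_j).
\]
We claim that there are constants $c,C>0$ and $t_0\ge1$ for which the following hold.
\begin{enumerate}
\item[a)] For $|t|\le t_0$: \ $\sign(t)\,\E g\le C-cR|t|$, \ $|\E g|\le C(1+R|t|)$, \ and $\Var g\le CR$.
\item[b)] For $t\le-t_0$: \ $\E g\ge c(1+D)$ \ and $\Var g\le C\big(|D'|+e^t(1+D)\big)$.
\item[c)] For $t\ge t_0$: \ $g\le\bar g$, where $\bar g$ is a quadratic polynomial in the $y_j$, with $\E\bar g\le C-c\Lambda$ and $\Var\bar g\le C\Lambda$ for some deterministic $\Lambda\ge D+e^t$.
\end{enumerate}
We use repeatedly that $1+D\asymp R$ on $|t|\le t_0$, by \eqref{eq:D}.

\emph{Case A.} Here $(1-p_j)y_j^2=\zeta_j^2(1+(e^t-1)p_j)$, with independent standard normal $\zeta_j$. Hence
\[
\E g=2\alpha_0-2\beta_0e^{\theta_*+t}+(1-e^t)D,\qquad
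\Var g=2\sum_jp_j^2(1-p_j+e^tp_j)^2\le2|D'|+4e^{2t}D .
\]
Choosing $t_0\ge1$ with $2\beta_0e^{M-t_0}\le\alpha_0$ gives (a) and (b). For (c), define $\bar g$ by replacing $e^t-1$ with $1$ in the expression for $(1-p_j)y_j^2$. Then $\E\bar g=2\alpha_0-2\beta_0e^{\theta_*+t}-D$ and $\Var\bar g\le8D$, so we may take $\Lambda=D+e^t$.

\emph{Case B.} Now $y_j\sim\Nor(\sqrt{h_j}z_j,1)$. Since $h_j(1-p_j)=\delta p_j$, we obtain
\[
\E g=U-V,\qquad \Var g=\sum_jp_j^2(1-p_j)^2(4h_jz_j^2+2)\le4V+|D'| .
\]
The function $U\asymp1+D$ is nonincreasing, and $V\asymp\delta$. Therefore $\delta_*:=e^{\theta_*}\asymp R$ and $V\asymp e^tR$. For large $t_0$ this gives (b), and also (c) with $\bar g=g$ and $\Lambda=e^tR$. Next,
\[
V'=\delta\Big(2\beta_0+\sum_jp_j^2(2p_j-1)z_j^2\Big),
\]
so $|V'|\le V$. Together with $|U'|\le2U$, this gives the last two bounds in (a). The first bound holds if $V'\ge\beta_0\delta$ on $|t|\le t_0$, and for this it suffices that
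\begin{equation}\label{eq:small}
\sum_{j:\,h_j\le e^{t_0}\delta_*}z_j^2\le\beta_0 .
\end{equation}
From $D\le\min\{N,\tr H/\delta\}$ we get
\begin{equation}\label{eq:dstar}
\delta_*\asymp R\le C\big(1+\min\{N,\sqrt\lambda\}\big).
\end{equation}
The range of $H_\infty$ is dense, so we can fix $v$ with $|x^\dagger-H_\infty v|\le\sqrt{\beta_0}/2$. The square root of the sum in \eqref{eq:small} is at most $|x_N^\dagger-H_Nv|+e^{t_0}\delta_*|v|/\lambda$. Thus \eqref{eq:small} holds once $\min\{N,\lambda\}$ exceeds a constant. For the remaining $N$ and $\lambda$, the number $R$ is bounded by \eqref{eq:dstar}, and the first bound in (a) follows from the second on enlarging $C$. This proves the claim.

\emph{From the claim to regularity.} We have $2\partial_\theta\log\tpi=g-D'/(1+D)\in[g,g+2]$. For $a>0$ and $S\ge0$ put
\[
\Xi(a,S)=\int_{s>S}\big(g+2+2a\sqrt{1+D}\big)_+d\theta+\int_{s<-S}\big(2a\sqrt{1+D}-g\big)_+d\theta .
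\]
If $s'$ lies between $0$ and $s$, and $|s'|\ge S$, then
\begin{equation}\label{eq:decay}
\tpi(s)\le e^{\Xi(a,S)/2}e^{-a|s-s'|}\tpi(s').
\end{equation}
A centered polynomial $X$ of degree at most two in Gaussian variables satisfies $\E X^4\le81(\Var X)^2$, by hypercontractivity \cite[Theorem 5.10]{Jan97}. Consequently
\[
\E(X-b)_+\le\sqrt{\Var X}+(-b)_+\quad(b\in\R),\qquad
\E(X-b)_+\le81(\Var X)^2b^{-3}\quad(b>0).
\]
Suppose that $a\le c\sqrt R/4$, with $c$ as in (b). We apply these inequalities to the integrand of $\Xi$, with constants $C_a$ that may also depend on $a$.
\begin{enumerate}
\item[-] In region (a) we have $b\ge cR|t|-C_a\sqrt R$. The mean of the integrand is at most $C_a\sqrt R\,(1+\sqrt R|t|)^{-3}$. Moreover $|s|\le C\sqrt R|t|$ in this region.
\item[-] In region (b) we have $1+D\ge R$, so $b\ge c(1+D)/2$. The mean is at most $C\big(|D'|+e^t(1+D)\big)/(1+D)^2$, whose integral is at most $C/R$.
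\item[-] In region (c), using $\bar g$, we have $b\ge c\Lambda-C-2a\sqrt\Lambda$. The mean is at most $C_a/\Lambda$.
\end{enumerate}
Therefore
\begin{equation}\label{eq:Xi}
\E\,\Xi(a,S)\le C_a\Big\{(1+S)^{-2}+R^{-1}+\int_{t>t_0}\frac{d\theta}{D+e^t}\Big\}.
\end{equation}
Finally, $|s|\le1$ implies $|t|\le1$, and then $|t|\le eR^{-1/2}$ by \eqref{eq:D}. On this set $\E|g|\le C\sqrt R$ by (a). The lemma follows with $a=c/4$ and $2\log A=\Xi(a,0)+\int_{|s|\le1}(|g|+2)\,d\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}(iii)}
Condition on the generating value $\theta_*$. We are in case A, and $R\to\infty$ by \eqref{eq:D}. The transition operator on $L^2(\tpi)$ is $\mathsf P=\mathsf B^*\mathsf B$, where $\mathsf Bf=\E_\pi[f(s)|w]$. Under $Q_\theta$ we have
\begin{equation}\label{eq:LR}
\log\frac{dQ_{\theta'}}{dQ_\theta}=\frac12\sum_j\big\{\log(1+\varepsilon_j)-\varepsilon_j\zeta_j^2\big\},\qquad\varepsilon_j=(e^{\theta-\theta'}-1)p_j(\theta),
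\end{equation}
with independent standard normal $\zeta_j$.

\emph{The tails are negligible.} Fix $a>1$ and put $K=e^{a-1}$. The integral in \eqref{eq:Xi} tends to zero, because $D\ge e^{-2t}(R-1)$ for $t>0$. Hence $\Xi(a,S-1)\le2$ with probability tending to one, as first $R\to\infty$ and then $S\to\infty$. On this event \eqref{eq:decay} gives $\tpi(s')\ge K\tpi(s)$ for all $|s|>S$, where $s'=s-\sign s$.

Call a pair $(s,w)$ with $|s|>S$ \emph{good} if $(dQ_{s'}/dQ_s)(w)\ge K^{-1/2}$, and \emph{bad} otherwise. For $|s-s'|=1$ we have $\sum_j\varepsilon_j^2\le C$ and $\varepsilon_j\ge e^{-1}-1$, so \eqref{eq:LR} is bounded in $L^1(Q_s)$. Given $s$, the pair is therefore bad with probability at most $C/\log K$. At a good pair, $\pi(s|w)\le K^{-1/2}\pi(s'|w)$. Given $w$, the pair is therefore good with probability at most $K^{-1/2}$. Applying the Cauchy--Schwarz inequality to the good part and Jensen's inequality to the bad part, we obtain
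\begin{equation}\label{eq:tailop}
\|\mathsf B\,1_{\{|s|>S\}}\|\le K^{-1/4}+(C/\log K)^{1/2}.
\end{equation}
This is arbitrarily small for large $a$.

\emph{The bulk is Gaussian.} Let $L_s$ be the density of $Q_s$ with respect to $Q_{\theta_*}$. Locally uniformly in $s$ we have $t\sqrt R\to s$, and expanding \eqref{eq:LR} gives
\[
\log L_s=(s+o(1))X-s^2/4+o(1),\qquad X=\frac1{2\sqrt R}\sum_jp_j(\theta_*)(\zeta_j^2-1),
\]
where the error terms are deterministic. Since $p_j\le1$, the variable $X$ converges in law to $\Nor(0,1/2)$, and each of its exponential moments is eventually bounded.

The log-likelihood ratio of the data is given by \eqref{eq:LR} with each $1+\varepsilon_j$ replaced by its reciprocal. The same expansion yields
\[
\log\{\tpi(s)/\tpi(0)\}=-sX'-s^2/4+o_P(1)
\]
locally uniformly, where $X'$ is a function of the data with the same law as $X$. Lemma \ref{lem:reg} controls the tails. Hence the difference between $\tpi$ and the $\Nor(-2X',2)$ density tends to zero in probability, locally uniformly and in $L^1$.

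The kernel of $\mathsf P$ with respect to $\tpi$ is
\[
(s,s')\mapsto\int\frac{L_sL_{s'}}{\int L_b\,\tpi(b)\,db}\,dQ_{\theta_*} .
\]
For large $R$ the denominator is at least $c(A)e^{-2|X|}$, by regularity. The contribution of $|b|>S'$ to it has mean $\tpi(|b|>S')$, which is small for large $S'$. By uniform integrability, the kernel is thus locally bounded, and it is asymptotically equal to the kernel obtained from $L_s=e^{sX-s^2/4}$, $X\sim\Nor(0,1/2)$ and $\tpi=\Nor(-2X',2)$.

The latter kernel describes the Gibbs sampler for a Gaussian variable $s$ of variance $2$ and an observation $2X|s\sim\Nor(s,2)$. This is an autoregression with coefficient $1/2$. Its operator $\mathsf P_\infty$ is compact, with eigenvalues $1,\frac12,\frac14,\dots$.

Transfer both operators to $L^2(\R)$ by multiplying with the square roots of their invariant densities. Their compressions to $[-S,S]$ differ by $o_P(1)$ in Hilbert--Schmidt norm. By \eqref{eq:tailop}, the compactness of $\mathsf P_\infty$ and the tightness of $X'$, it follows that $\|\mathsf P-\mathsf P_\infty\|\to0$ in probability. The same holds for the difference of the projections onto the two square-root densities. Subtracting these projections and taking norms gives $1-\gap\to1/2$ in probability. Dominated convergence removes the conditioning on $\theta_*$. \qed

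\subsection{Proof of Theorem \ref{thm:nonlin}}
We compare the problem with its linearization, uniformly in $\delta$. The use of small ball and stability estimates to localize a posterior is standard; see \cite{Nickl23}. Put
\[
\epsilon=\frac\gamma{32(\nu+3)},\qquad r_0=2+\frac{\nu+5}\epsilon,\qquad\omega=\lambda^\epsilon,\qquad|x|_\circ^2=\sum_jj^{-2}x_j^2 .
\]
Then $\|u(x)\|_\B\le C|x|_\circ\le C|x|$, and
\begin{equation}\label{eq:fern}
\int e^{\delta|x|_\circ^2/4}\,d\Pi_\delta\le\prod_{j\ge1}\big(1-\tfrac12j^{-2}\big)^{-1/2}\le2 .
\end{equation}
Write $x_0=x_N^\dagger$, $\Gamma_1(x)=F(x)-F(x_0)$ and $\Gamma_2(x)=J(x-x_0)$. For $i=1,2$ define
\[
\Phi_i=\tfrac12\|\Gamma_i\|^2-\langle\xi,\Gamma_i\rangle,\qquad Z_i(\delta)=\int e^{-\Phi_i}d\Pi_\delta .
\]
Up to constants, $\Phi_1$ is the negative log-likelihood of the nonlinear problem, and $\Phi_2$ is that of the linear problem with data $Jx_0+\xi$. We work on the event of Lemma \ref{lem:noise} below and take $\lambda$ large. All estimates are uniform in $N$.

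\emph{Step 1: $Z_i(\delta)\ge e^{-\omega^2\delta}$ for all $\delta\ge\delta_0$.} Let $\mathcal S$ be the symmetric set of $z$ with $\|u(z)\|_\B\le\lambda^{-1/2}$ and $|z|_\circ\le\lambda/2$. On $x_0+\mathcal S$ we have $\|\Gamma_i\|\le C$, and so $\Phi_i\le C\omega$. By symmetry, $\Pi_\delta(x_0+\mathcal S)\ge e^{-\delta|x_0|^2/2}\Pi_\delta(\mathcal S)$.

Let $n=\lceil\omega\rceil$. The coordinates with $j\le n$ all satisfy $|z_j|\le c\lambda^{-1/2}$ with probability at least $e^{-C\omega\log\lambda}$. The remaining coordinates are independent of these. In mean they contribute at most $Cn^{1-r}=o(\lambda^{-1/2})$ to $\|u(z)\|_\B$, and at most $C$ to $|z|_\circ$. Thus $Z_i\ge e^{-C\delta-C\omega\log\lambda}$, which gives the claim.

\emph{Step 2: localization.} For $\delta\ge\delta_0$ and all $x$, Lemma \ref{lem:noise} gives
\begin{equation}\label{eq:low}
\Phi_i\ge\tfrac14\|\Gamma_i\|^2-\max\{\lambda,|x|_\circ\}^{2\epsilon}-1\ge\tfrac14\|\Gamma_i\|^2-\tfrac\delta8|x|_\circ^2-2\omega^2 .
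\end{equation}
Let $\rho=\omega^2\sqrt\delta$ and
\[
\Omega=\big\{x:|x|_\circ\le\omega^2,\ \min_i\|\Gamma_i(x)\|\le\rho\big\}.
\]
Outside $\Omega$, \eqref{eq:low} implies $\Phi_i+\frac\delta4|x|_\circ^2\ge\rho^2/9$ for both $i$. By \eqref{eq:fern} and Step 1, both conditional posteriors give $\Omega^c$ mass at most $2\exp(\omega^2\delta-\omega^4\delta/9)=o(1)$. Both Tikhonov functionals $\Phi_i+\frac\delta2|x|^2$ are coercive, and at $x_0$ they equal $\frac\delta2|x_0|^2<\rho^2/9$. All their minimizers therefore lie in $\Omega$.

By \eqref{eq:fern} and \eqref{eq:low} we also have $Z_1(\delta)\le2e^{2\omega^2}$ for all $\delta\ge\delta_0$. Combine this with Step 1 on $[\delta_0,2\delta_0]$. The posterior probability of $\delta>\lambda^{\gamma/4}$ is then at most $\exp(C\omega^2-\frac34\beta_0\lambda^{\gamma/4})$. Since $2\epsilon<\gamma/4$, this proves part (ii).

\emph{Step 3: linearization.} From now on $\delta_0\le\delta\le\lambda^{\gamma/4}$. If $|x|_\circ\le\omega^2$ and $\|\Gamma_1(x)\|\le2\rho$, then Assumption \ref{ass:non}(iii) gives
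\begin{equation}\label{eq:rem}
\rho\,\|\Gamma_1-\Gamma_2\|\le C\omega^{2\nu}\lambda^{-\gamma/2}\rho^{2+\gamma}\le C\omega^{2\nu+6}\lambda^{-\gamma/8}=C\lambda^{-\gamma/16}.
\end{equation}
This bound applies throughout $\Omega$. To see this, suppose that $|x|_\circ\le\omega^2$ and $\|\Gamma_2(x)\|\le\rho$. The same inequalities hold on the segment from $x_0$ to $x$. Along it $\|\Gamma_1\|$ is continuous and starts at zero, and by \eqref{eq:rem} it cannot take the value $2\rho$. Applying Lemma \ref{lem:noise} to $\Gamma_1-\Gamma_2$, we conclude that
\[
\sup_\Omega|\Phi_1-\Phi_2|\le C\lambda^{-\gamma/16}.
\]
Together with Step 2, this shows that $Z_1/Z_2\to1$ and that the two conditional posteriors are $o(1)$ apart in total variation, uniformly in $\delta$.

Let $m_\theta$ and $\bar m_\theta$ be the nonlinear and linear Tikhonov minimizers. Evaluating the linear functional at both gives
\[
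\tfrac12\big|(H+\delta I)^{1/2}(m_\theta-\bar m_\theta)\big|^2\le2\sup_\Omega|\Phi_1-\Phi_2|=o(1).
\]
The left side is the relative entropy between the linear conditional posterior and its translate by $m_\theta-\bar m_\theta$. Let $\bar Q_\theta$ be the law of $w$ in the linear problem. Pinsker's inequality now gives $\tv(Q_\theta,\bar Q_\theta)=o(1)$, uniformly in $\delta$.

\emph{Step 4: conclusion.} The linearized problem satisfies Assumptions \ref{ass:lin}, by Assumptions \ref{ass:non}(i) and (ii). Define $\theta_*$, $R$ and $s$ for it as in case B. We check that the interval $[\delta_0,\lambda^{\gamma/4}]$ contains the set $|s|\le1$. It suffices to show that $e\delta_0\le\delta_*\le\lambda^{\gamma/4}/e$.

The sum $\sum_{j>n}h_j$ is at most the sum of the diagonal entries of $H$ with index above $n$, and hence at most $C\lambda n^{1-2r}$. With $n=\lceil\omega\rceil$ this gives $\delta_*\asymp R\le C\omega=o(\lambda^{\gamma/4})$. In the other direction, fix $j$. Strong convergence to the injective operator $H_\infty$ and the min--max principle give $h_j\ge c_j\lambda$ for large $N$, with $c_j>0$. Thus $p_j(\theta_*)\to1$ for every $j$, and $\delta_*\asymp R\to\infty$ as $\min\{N,\lambda\}\to\infty$.

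By Lemma \ref{lem:reg}, with probability at least $1-\eta/2$ the linear marginal posterior is $(a,A)$-regular for a constant $A$. Since $Z_1/Z_2\to1$, the nonlinear marginal posterior is then $(a,2A)$-regular on our interval. By Step 3 and \eqref{eq:tv}, we have $\tv(Q_s,Q_{s'})\le2^{-1/2}+o(1)\le3/4$ for $|s-s'|\le2$. Lemma \ref{lem:gap} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:rad}}
We show that the direction of $x$ nearly determines $\theta$. Put
\[
X=\frac{\delta|x|^2}N,\qquad Y=\frac{\langle y,Jx\rangle}{\|Jx\|^2},\qquad\hat\theta=\theta-\log X-2\log|Y| .
\]
The variable $\hat\theta$ depends only on $y$ and $x/|x|$, so a radial update does not change it. Under the joint law of $(\delta,x,y)$,
\[
\E(X-1)^2=\frac2N,\qquad\E(Y-1)^2=\E\|Jx\|^{-2}\le\frac{\E\delta}{h_3}\,\E\frac1{\chi_3^2}=\frac{\alpha_0}{\beta_0h_3}.
\]
By Markov's inequality, the posterior mean of $(X-1)^2+(Y-1)^2$ is at most $C(N^{-1}+h_3^{-1})$, outside an event of probability $\eta/2$.

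By subsection \ref{sec:pf1}, outside another event of probability $\eta/2$ there is $\theta_*\in[-M,M]$ for which $\tpi$ is $(a,A)$-regular, where $M,a,A$ are constants. Let $f(\theta)$ be $s$ clipped to $[-1,1]$. Regularity gives $\tpi\ge a/(2A^2)$ on $[-1,1]$, so $\Var_\pi f\ge c$. The function $f$ is bounded and $e\sqrt R$-Lipschitz, whence
\[
|f(\theta)-f(\hat\theta)|\le C\sqrt R\,\big(|X-1|+|Y-1|\big).
\]
In stationarity, the states before and after the radial update both have the posterior law, and they share the value $\hat\theta$. Therefore
\[
\Dir(f)\le2\E_\pi\big(f(\theta)-f(\hat\theta)\big)^2\le CR\,(N^{-1}+h_3^{-1}).
\]
Finally, $R\le e^{2M}(1+D(0))$ by \eqref{eq:D}. \qed

\subsection{Technical lemmas}
\begin{lemma}\label{lem:gap}
Suppose that $\tpi$ is $(a,A)$-regular on its support, and that $\tv(Q_s,Q_{s'})\le3/4$ for all $s,s'$ in the support with $|s-s'|\le2$. Then both versions of Algorithm \ref{alg:RA} satisfy $\gap\ge c(a,A,\kappa)>0$.
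\end{lemma}
\begin{proof}
For the Gibbs version, $\Dir(f)=\E_\pi\Var(f|w)$. For the Metropolis version $\Dir(f)\le2\E_\pi\Var(f|w)$, since the old and new values both have conditional law $\pi(\cdot|w)$. It is therefore enough to treat the Metropolis version.

If $|s-s'|\le2$ then $|\theta-\theta'|\le2$, and between these points $1+D$ varies by a factor of at most $e^4$. By \eqref{eq:tune}, the proposal density in the coordinate $s$ is then at least $c(\kappa)$ in both directions. So \eqref{eq:acc} gives
\[
\Dir(f)\ge c(\kappa)\int_0^2W(b)\,db,\qquad W(b)=\int\min\{\tpi(s),\tpi(s+b)\}\big(f(s+b)-f(s)\big)^2ds .
\]
The rest is a discrete Hardy inequality. Choose $b\in[\frac12,1]$ with $W(b)\le2\int_0^2W$, and let $\tau(s)=s-b\sign s$ for $|s|>1$. Let $\bar f$ be the Lebesgue average of $f$ over $[-1,1]$. Put $\psi=f-f\circ\tau$ on $|s|>1$, and $\psi=f-\bar f$ on $|s|\le1$. By \eqref{eq:reg},
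\[
\int_{|s|>1}\psi^2\tpi\le AW(b),\qquad\int_{|s|\le1}\psi^2\tpi\le A^2\int_0^2W .
\]
We have $f-\bar f=\sum_{k\ge0}\psi\circ\tau^k$, where the $k$th term is zero if $\tau^k$ is undefined. Each $\tau^k$ is injective on its domain and translates points by $kb$ towards zero, without crossing it. By \eqref{eq:reg} again, $\int(\psi\circ\tau^k)^2\tpi\le Ae^{-ak/2}\int\psi^2\tpi$. Minkowski's inequality now yields
\[
\Var_\pi f\le3A^3(1-e^{-a/4})^{-2}\int_0^2W .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:noise}
In the setting of the proof of Theorem \ref{thm:nonlin}, the following event has probability tending to one as $\lambda\to\infty$, uniformly in $N$. For all $x\in\R^N$ and all $\Gamma\in\{\Gamma_1,\Gamma_2,\Gamma_1-\Gamma_2\}$,
\[
|\langle\xi,\Gamma(x)\rangle|\le\max\{\lambda,|x|_\circ\}^\epsilon\,\|\Gamma(x)\|+\lambda^{-1}.
\]
\end{lemma}
\begin{proof}
Each $\Gamma$ is locally Lipschitz, so the Gaussian process $\langle\xi,\Gamma(x)\rangle$ has a continuous version, which we use throughout.

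On $\{|x|_\circ\le1\}$, the coordinates beyond $n$ contribute at most $Cn^{3/2-r}$ to $\|u(x)\|_\B$. The first $n$ coordinates can be covered to accuracy $\varepsilon\le1$ by $(C/\varepsilon)^n$ balls. Hence this set has an $\varepsilon$-net for the norm $\|u(\cdot)\|_\B$ with at most $\exp(C\varepsilon^{-1/(r-2)})$ points.

Fix $L\ge\lambda$. On $\{|x|_\circ\le L\}$ the map $\Gamma$ is $CL^{\nu+1}$-Lipschitz for that norm. Its image therefore has $2^{-l}L^{-3}$-nets $\mathcal S_l$, for $l\ge0$, with
\[
\log\#\mathcal S_l\le C(2^lL^{\nu+5})^{1/(r-2)}\le C2^{l/2}L^\epsilon .
\]
By the Gaussian tail bound and a union bound, outside an event of probability $e^{-L^\epsilon}$ we have
\begin{align*}
|\langle\xi,z\rangle|&\le CL^{\epsilon/2}\|z\|&&\text{for all }z\in\mathcal S_0,\\
|\langle\xi,z-z'\rangle|&\le C2^{l/4}L^{\epsilon/2}\|z-z'\|&&\text{for all }l\ge0,\ z\in\mathcal S_l,\ z'\in\mathcal S_{l+1}.
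\end{align*}
Summing along successive approximations gives $|\langle\xi,\Gamma(x)\rangle|\le CL^{\epsilon/2}(\|\Gamma(x)\|+L^{-3})$ whenever $|x|_\circ\le L$. Take a union bound over $L=2^i\lambda$, $i\ge0$, and for each $x$ use the smallest such $L$ with $L\ge|x|_\circ$. For large $\lambda$ this gives the claim.
\end{proof}

\end{document}
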